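\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\vG}{\mathbf{G}}
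\newcommand{\vI}{\mathbf{I}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\vPhi}{\boldsymbol{\Phi}}
\newcommand{\vSigma}{\boldsymbol{\Sigma}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Optimal Number of Random Measurements for Preserving the Null Space Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Signals that are $s$-sparse in a $d\times n$ dictionary $\vD$ can be recovered by $\ell_1$-synthesis whenever the product $\vPhi\vD$ of the sensing matrix and the dictionary has the null space property. Casazza, Chen, and Lynch showed that $\vPhi\vD$ inherits this property from $\vD$ when $\vPhi$ has enough i.i.d.\ subgaussian rows, and later work reduced the assumption on the rows to logarithmically many moments. We determine, up to constants, how many rows are needed in the worst case when $p$ moments are controlled, for every $2<p\leq\log n$. For subgaussian growth of these moments the answer is
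\[
k\log(e+n/k)+K^{1/(p-1)}\sqrt{pk}\,n^{1/p},
\]
where $K$ measures the conditioning of the distribution and $k\leq n$ is an explicit effective sparsity. For subgaussian rows only the first term remains, which lowers the factor $K^6$ of Casazza, Chen, and Lynch to the optimal $K^2$ and gives the optimal logarithm. As an application to the basis case, we show that $2\log n/\log\log n$ moments suffice for recovery from $O(s\log(en/s))$ measurements and that the constant $2$ is sharp. This closes the $\log\log n$ gap in the work of Lecu\'e and Mendelson.
\end{abstract}

\section{Introduction}\label{sec:intro}

Compressed sensing seeks to reconstruct a signal $\vz_0\in\R^d$ from a short vector of measurements $\vy\in\R^m$ with $\|\vy-\vPhi\vz_0\|_2\leq\e$; see \cite{FR13}. What makes this possible is a model for the signal. Ours is that $\vz_0=\vD\vx_0$, where $\vD\in\R^{d\times n}$ is a known dictionary and $\vx_0$ is close to an $s$-sparse vector. The corresponding decoder is the $\ell_1$-synthesis method
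\begin{equation}\label{equ:l1}
\widehat\vx\in\arg\min\{\|\vx\|_1:\|\vy-\vPhi\vD\vx\|_2\leq\e\},\qquad \widehat\vz=\vD\widehat\vx .
\end{equation}
When the rows of $\vPhi$ are independent copies of a random vector $\vphi$, two quantitative questions arise.
\begin{itemize}
\item[(Q1)] How does the required $m$ depend on the conditioning of $\vD$ and of $\vphi$?
\item[(Q2)] How much larger must $m$ be if only $p$ moments of $\vphi$ are under control?
\end{itemize}
We first review what is known, for a basis and then for a general dictionary.

\subsection{The Basis Case}

For $0<\gamma\leq1$, put
\[
S_\gamma:=\{\vx\in\R^n:\ \|\vx\|_2=1,\ \|\vx_T\|_1\geq\gamma\|\vx_{T^c}\|_1\text{ for some }|T|\leq s\}.
\]
A matrix has the \emph{null space property (NSP)} of order $s$ if its kernel misses $S_1$, and the \emph{stable NSP} if its kernel misses $S_\gamma$ for some $\gamma<1$. When $\vD=\vI$ and $\e=0$, the NSP of $\vPhi$ is equivalent to the exact recovery of all $s$-sparse vectors by \eqref{equ:l1}. Gaussian matrices have it with $O(s\log(en/s))$ rows, and this order is the best possible \cite{FR13}.

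Lecu\'e and Mendelson \cite{LM17} proved that the same order is attained if the entries of $\vPhi$ have subgaussian moments up to order $C\log n$. They also showed that $c\log n/\log\log n$ moments are not enough. More precisely, \cite[Theorem C$'$]{LM17} gives matrices with i.i.d.\ entries and $p$ subgaussian moments that fail the NSP of order one, with probability at least $1/2$, when
\begin{equation}\label{equ:LM}
m\leq c\sqrt p\,(n/\log n)^{1/p}.
\end{equation}
The sufficient condition was refined by Dirksen, Lecu\'e, and Rauhut \cite{DLR18}, and Abdalla and K\"ummerle \cite{AK22} lowered the number of moments to $C\log(en/s)$. To our knowledge, the factor $\log\log n$ between the two conditions has remained, and no upper bound matching \eqref{equ:LM} was known. Related restricted eigenvalue estimates under a fixed number of moments, in particular for matrices with normalized columns, appear in \cite{O16,GM14}.

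\subsection{The General Dictionary Case}

If any $d$ columns of $\vD$ are linearly independent, then \eqref{equ:l1} recovers all dictionary-sparse signals from exact data if and only if $\vPhi\vD$ has the NSP \cite[Theorem 7.2]{CWW14}. This forces $\vD$ to have the NSP, so the issue is whether a random map preserves it. Suppose that the columns $\vd_j$ of $\vD$ and its action on $S_\gamma$ satisfy
\begin{equation}\label{equ:D}
\max_j\|\vd_j\|_2^2\leq\rho\qquad\text{and}\qquad\inf_{\vx\in S_\gamma}\|\vD\vx\|_2\geq\eta>0 .
\end{equation}
Our starting point is the following result of Casazza, Chen, and Lynch. The subgaussian parameters are recalled in Example \ref{ex:sg}.

\begin{theorem}[{\cite[Theorem 3.3]{CCL20}}]\label{thm:CCL}
Let $\vD$ satisfy \eqref{equ:D} with $\gamma<1$, and let $\vphi$ be subgaussian with parameters $(\alpha,\sigma)$. If
\[
m\geq C\,\frac{\sigma^6}{\alpha^6}\,\frac{\rho s}{\eta^2\gamma^2}\log\frac{\sqrt2\,n}{s},
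\]
then $\ker(\vPhi\vD)$ misses $S_\gamma$ with probability at least $1-\exp(-cm\alpha^4/\sigma^4)$.
\end{theorem}

The strongest extension we know of is \cite[Theorem 1]{AK22}; see also the survey \cite{CKW24}. It assumes a small ball condition and that the $L_q$ norms of the marginals of $\vphi$ grow at most like $q^\nu$ for $q$ up to order $\log(en/s)$. With the parameters of $\vD$ and $\vphi$ regarded as constants, it requires $m$ to be of order
\begin{equation}\label{equ:AK}
s\log(en/s)+\log^{2\nu-1}(en/s).
\end{equation}
Signal-dependent rates are studied in \cite{MBKW23}. In the negative direction, two recent papers \cite{FXZT26,Z26} show that a small ball condition alone does not let the Gaussian width of a set control the number of measurements. These results leave the following problem, whose subgaussian version was posed in \cite{CCL20}.
\begin{equation}\tag{$*$}\label{equ:star}
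\parbox{0.85\textwidth}{\emph{Find the order of the least $m$ that guarantees the stable NSP of $\vPhi\vD$, as a function of the sparsity, the parameters of $\vD$ and $\vphi$, and the number of moments.}}
\end{equation}

\subsection{Our Contribution and Organization}

We solve \eqref{equ:star} by matching upper and lower bounds, Theorems \ref{thm:main} and \ref{thm:lower}. The upper bound needs only $p>2$ moments. It strengthens both Theorem \ref{thm:CCL} and \eqref{equ:AK}; see Corollary \ref{cor:sg} and Remark \ref{rem:AK}. In the basis case with $p$ subgaussian moments, the answer is
\[
s\log(en/s)+\sqrt{ps}\,n^{1/p}.
\]
Thus the Gaussian rate sets in at $p=2\log n/\log(s\log n)$, as Corollary \ref{cor:threshold} shows. For instance, four moments suffice when $s\geq\sqrt n$, whereas at $s=\sqrt n$ the results above ask for order $\log n$ of them.

The main new estimate is Theorem \ref{thm:level}, a one-sided comparison of the $L_1$ norm with its empirical version on the convex hull of $n$ functions. It uses Maurey's empirical method \cite{P81}, which was applied to related problems in \cite{O16,LM17,B19}. We approximate each level set separately, an idea found in the margin bounds of \cite{SFBL98} and, over many scales, in the work on Fourier matrices in \cite{B14,HR17}. Our point is that a moment above the second allows the sizes of the approximants to be chosen so that the errors are summable over the scales, with no logarithmic loss. Measuring $\vPhi\vD\vx$ in the $\ell_1$ norm follows \cite{FL10}, and the use of spikes in the lower bound follows \cite{LM17}.

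Section \ref{sec:prelims} sets up the distributions and tools. Section \ref{sec:main} states the results. The upper bounds are proved in Section \ref{sec:proofs} and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:end} discusses what remains open.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$, $\ve_j$ for the standard basis vectors, and $\|Z\|_{L_q}=(\E|Z|^q)^{1/q}$. A random vector $\vX$ has coordinates $X_j$, and its independent copies $\vX_1,\dots,\vX_m$ have coordinates $X_{ij}$. The $\e_i$ are independent uniform signs, independent of all other variables.

Throughout, $p>2$ and $\nu\geq1/2$ are real numbers, and
\[
p_0:=\min\{p,3\},\qquad p':=p/(p-1).
\]
Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $\nu$ and $p_0$ and may change from line to line. In particular, \emph{they are absolute when $\nu=1/2$ and $p\geq3$}.

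\subsection{Vectors with Finitely Many Moments}

\begin{definition}\label{def:reg}
A random vector $\vphi\in\R^d$ is \emph{$(p,\nu)$-regular with parameters $(\alpha,\sigma)$} if every unit vector $\vz$ satisfies
\begin{enumerate}[(1)]
\item $\E|\ip\vphi\vz|\geq\alpha>0$;
\item $\|\ip\vphi\vz\|_{L_q}\leq\sigma q^\nu$ for $1\leq q\leq p$.
\end{enumerate}
We set $K:=\sigma/\alpha$, so that $K\geq1$.
\end{definition}

The vector need not be centered or isotropic, and its coordinates may be dependent. A small ball condition $\Pr(|\ip\vphi\vz|\geq u)\geq\beta$ implies (1) with $\alpha=u\beta$.

\begin{example}[Subgaussian vectors]\label{ex:sg}
In \cite{CCL20}, a centered vector is called \emph{subgaussian with parameters $(\alpha,\sigma)$} if it satisfies (1) and $\Pr(|\ip\vphi\vz|\geq t)\leq2e^{-t^2/(2\sigma^2)}$ for all unit $\vz$ and $t>0$. Integrating the tail gives $\|\ip\vphi\vz\|_{L_q}\leq2\sigma\sqrt q$ for $q\geq1$. Such a vector is therefore $(p,\frac12)$-regular with parameters $(\alpha,2\sigma)$ for every $p$.
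\end{example}

We will use H\"older's inequality in the form
\begin{equation}\label{equ:holder}
\|Z\|_{L_2}^2\leq\|Z\|_{L_1}^{2-p'}\|Z\|_{L_p}^{p'}.
\end{equation}
Also, if $\zeta_1,\dots,\zeta_r$ are independent and $2\leq q\leq3$, then symmetrization, Khintchine's inequality, and the triangle inequality in $L_{q/2}$ give
\begin{equation}\label{equ:MZ}
\Big\|\sum_{i=1}^r(\zeta_i-\E\zeta_i)\Big\|_{L_q}\leq4\Big(\sum_{i=1}^r\|\zeta_i\|_{L_q}^2\Big)^{1/2}.
\end{equation}

\subsection{The Sampling Deficit}

Given a random vector $\vX\in\R^n$, let $P$ be its law and $P_m$ the empirical measure of $\vX_1,\dots,\vX_m$. We write $f_\vx=\ip{\cdot}{\vx}$, so that
\[
P|f_\vx|=\E|\ip\vX\vx|\qquad\text{and}\qquad P_m|f_\vx|=\frac1m\sum_{i=1}^m|\ip{\vX_i}\vx| .
\]

\begin{definition}
The \emph{sampling deficit} of an integrable random vector $\vX$ is
\[
\Delta_m(\vX):=\E\sup_{\|\vx\|_1\leq1}\big(P|f_\vx|-16P_m|f_\vx|\big).
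\]
\end{definition}

For a bounded set $U\subset\R^n$, symmetrization and the contraction principle \cite[Chapter 11]{BLM13} give
\begin{equation}\label{equ:contr}
\E\sup_{\vx\in U}\big(P|f_\vx|-P_m|f_\vx|\big)\leq\frac2m\,\E\sup_{\vx\in U}\sum_{i=1}^m\e_i\ip{\vX_i}\vx .
\end{equation}
Estimates in expectation will be enough, because of the next lemma.

\begin{lemma}\label{lem:conc}
Let $U\subset\R^n$ be nonempty, with $P|f_\vx|=1$ and $Pf_\vx^2\leq V$ for all $\vx\in U$. If $\E\inf_{U}P_m|f_\vx|\geq1/64$, then $\inf_UP_m|f_\vx|\geq1/128$ with probability at least $1-\exp(-2^{-17}m/V)$.
\end{lemma}

\begin{proof}
Bousquet's inequality (\cite{B02}, \cite[Theorem 12.5]{BLM13}) applies to a countable family of functions $g$ with $g\leq1$, $Pg=0$, and $Pg^2\leq V$. It states that $Z=\sup_g\sum_ig(\vX_i)$ satisfies
\[
\Pr(Z\geq\E Z+t)\leq\exp\Big(-\frac{t^2}{2(mV+2\E Z)+2t/3}\Big),\qquad t>0.
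\]
Take $g=1-|f_\vx|$ with $\vx$ in a countable dense subset of $U$, so that $Z=m-m\inf_UP_m|f_\vx|\leq m$. For $t=m/128$ the denominator is at most $7mV$, since $V\geq1$.
\end{proof}

\section{Main Results}\label{sec:main}

From now on, $\vPhi\in\R^{m\times d}$ has rows that are independent copies of $\vphi^\top$. For $k\geq1$ we define
\begin{equation}\label{equ:mp}
m_p(k):=k\log\Big(e+\frac nk\Big)+p^\nu K^{1/(p-1)}\sqrt k\;n^{1/p}.
\end{equation}

\subsection{Preservability Under Heavy-Tailed Maps}

\begin{theorem}[Preservability with $p$ moments]\label{thm:S}
Let $\vD\in\R^{d\times n}$ have $\max_j\|\vd_j\|_2^2\leq\rho$, and let $S\subset\R^n$ be a nonempty set on which $\|\vx\|_1\leq R$ and $\|\vD\vx\|_2\geq\eta>0$. Let $\vphi$ be $(p,\nu)$-regular with parameters $(\alpha,\sigma)$. If
\[
m\geq C\,m_p\big(K^2\rho R^2/\eta^2\big),
\]
then with probability at least $1-\exp(-cm/K^2)$,
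\[
\frac{\|\vPhi\vD\vx\|_2}{\sqrt m}\geq\frac{\|\vPhi\vD\vx\|_1}{m}\geq\frac{\alpha}{128}\|\vD\vx\|_2\qquad\text{for all }\vx\in S.
\]
\end{theorem}

On $S_\gamma$ we have $\|\vx\|_1\leq(1+\gamma^{-1})\|\vx_T\|_1\leq2\sqrt s/\gamma$. Since $m_p(4k)\leq4m_p(k)$, Theorem \ref{thm:S} immediately yields our main theorem, stated in terms of the \emph{effective sparsity}
\begin{equation}\label{equ:k}
k:=\frac{\sigma^2}{\alpha^2}\,\frac{\rho s}{\eta^2\gamma^2}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\vD$ satisfy \eqref{equ:D}, let $\vphi$ be $(p,\nu)$-regular with parameters $(\alpha,\sigma)$, and let $k$ be given by \eqref{equ:k}. If $m\geq Cm_p(k)$, then with probability at least $1-\exp(-cm/K^2)$,
\[
\inf_{\vx\in S_\gamma}\|\vPhi\vD\vx\|_2\geq\frac{\alpha\eta\sqrt m}{128}.
\]
In particular, $\vPhi\vD$ has the (stable) NSP of order $s$ with the same constant $\gamma$ as $\vD$.
\end{theorem}

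Both terms of \eqref{equ:mp} are needed, with the stated dependence on each parameter. Note that \eqref{equ:D} forces $\eta^2\leq\rho$, because $\ve_1\in S_\gamma$.

\begin{theorem}[Optimality]\label{thm:lower}
Let $s,n$ be positive integers, $0<\gamma\leq1$, $0<\eta\leq\sqrt\rho$, and $\sigma\geq3\alpha>0$. Assume that the number $k$ in \eqref{equ:k} is at most $n$. The dictionary $\vD=\diag(\eta\vI_s,\sqrt\rho\,\vI_{n-s})$ satisfies \eqref{equ:D}, and $\ker(\vPhi\vD)$ meets $S_\gamma$ with probability at least $1/2$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\vphi$ is a suitable Gaussian vector that is subgaussian with parameters $(\alpha,\sigma)$, and $m\leq ck\log(e+n/k)$ with $c$ absolute.
\item $2<p\leq\log n$, $\vphi$ is a suitable symmetric $(p,\nu)$-regular vector with parameters $(\alpha,\sigma)$, and $m\leq cm_p(k)$.
\end{enumerate}
\end{theorem}

At $k=n$ the lower bound is already proportional to the ambient dimension, so $k\leq n$ is the range of interest. For subgaussian rows we may optimize over $p$.

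\begin{corollary}\label{cor:sg}
Let $\vD$ satisfy \eqref{equ:D} and let $\vphi$ be subgaussian with parameters $(\alpha,\sigma)$. The inequality in Theorem \ref{thm:main} holds with probability at least $1-\exp(-cm\alpha^2/\sigma^2)$ as soon as
\[
m\geq C\,\frac{\sigma^2}{\alpha^2}\,\frac{\rho s}{\eta^2\gamma^2}\,\log\Big(e+\frac{\alpha^2\eta^2\gamma^2}{\sigma^2\rho}\cdot\frac ns\Big).
\]
Here $C$ and $c$ are absolute.
\end{corollary}

\begin{remark}
Corollary \ref{cor:sg} improves the power of $\sigma/\alpha$, the logarithm, and the probability in Theorem \ref{thm:CCL}, and its number of measurements is optimal by Theorem \ref{thm:lower}(i). Parts of it are accessible by known methods. The factor $\sigma^2/\alpha^2$ alone comes from contraction (Remark \ref{rem:width}), and for bounded $\sigma/\alpha$ the logarithm can be derived from Bellec's localized Gaussian width estimate \cite{B19}. Theorem \ref{thm:level} is what places $\sigma/\alpha$ inside the logarithm as well.
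\end{remark}

\begin{remark}\label{rem:AK}
To compare with \cite{AK22}, fix $K,\rho,\eta,\gamma$ and take $p=\max\{3,\log(en/s)\}$. The second term of \eqref{equ:mp} is then $O(p^\nu s^{1/2+1/p})$. If $s>e^p$, this is $O(s)$. If $s\leq e^p$, it is $O(p^\nu\sqrt s)$, the order of the geometric mean of the two terms in \eqref{equ:AK}. So our condition is never worse than \eqref{equ:AK}. For bounded $s$ and $\nu>1$, it replaces $\log^{2\nu-1}n$ by the optimal $\log^\nu n$. The larger cone used in \cite{AK22}, defined by $\sqrt s\|\vx_T\|_2\geq\gamma\|\vx_{T^c}\|_1$, is covered by Theorem \ref{thm:S} with the same $R$.
\end{remark}

\subsection{Consequences for Sparse Recovery}

Let $\sigma_s(\vx)$ be the $\ell_1$ distance from $\vx$ to the $s$-sparse vectors. By \cite[Theorem 1.1]{CCL20}, if $\gamma<1$ and $\|\vA\vx\|_2\geq\eta'$ on $S_\gamma$, then $\ell_1$-minimization with the matrix $\vA$ and noise level $\e$ recovers any $\vx_0$ with $\ell_2$ error at most $\frac{2\gamma+2}{1-\gamma}\sigma_s(\vx_0)+2\e/\eta'$. Taking $\vA=\vPhi\vD$ gives the following.

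\begin{corollary}
Under the assumptions of Theorem \ref{thm:main} with $\gamma<1$, the following holds with probability at least $1-\exp(-cm/K^2)$. For all $\vz_0=\vD\vx_0$ and all $\vy$ with $\|\vy-\vPhi\vz_0\|_2\leq\e$, the output of \eqref{equ:l1} satisfies
\[
\|\widehat\vx-\vx_0\|_2\leq\frac{2\gamma+2}{1-\gamma}\sigma_s(\vx_0)+\frac{256\,\e}{\alpha\eta\sqrt m},\qquad\|\widehat\vz-\vz_0\|_2\leq\|\vD\|_2\|\widehat\vx-\vx_0\|_2 .
\]
\end{corollary}

In the basis case we can locate the number of moments at which the Gaussian rate begins.

\begin{corollary}\label{cor:threshold}
Let $d=n\geq16$, $s\in[n]$, and
\[
p_*:=\frac{2\log n}{\log(s\log n)}.
\]
\begin{enumerate}[(i)]
\item Let $p=\max\{3,p_*\}$. Suppose that $\vphi$ is $(p,\frac12)$-regular with $\sigma/\alpha=K$, or that it has independent centered coordinates of variance one with $\|\varphi_j\|_{L_q}\leq K\sqrt q$ for $1\leq q\leq p$. If $m\geq C(K)s\log(en/s)$, then $\vPhi$ has the NSP of order $s$ with probability at least $1-e^{-c(K)m}$.
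\item Let $0<\delta<1$, $A>0$, and $n\geq n_0(\delta,A)$. If $3\leq p\leq(1-\delta)p_*$, there is a $(p,\frac12)$-regular vector with $K=3$ such that, for every $m\leq As\log(en/s)$, the matrix $\vPhi$ fails the NSP of order $s$ with probability at least $1/2$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (i) shows that $2\log n/\log\log n$ moments suffice for every $s$. For $s=1$ and $p=(2-\delta)\log n/\log\log n$, the right side of \eqref{equ:LM} grows faster than $\log n$. Hence the constant $2$ is sharp even for i.i.d.\ entries, and of the two conditions in \cite{LM17} it is the necessary one that has the correct order.
\end{remark}

\section{Proofs of the Results}\label{sec:proofs}

Replacing a row by zero can only decrease $\|\vPhi\vD\vx\|_1$, so the analysis may discard the rows of $\vPhi\vD$ that contain a very large entry. Section \ref{sec:pres} uses this to reduce Theorem \ref{thm:S} to a bound on the sampling deficit of a bounded vector. That bound is proved in Section \ref{sec:deficit}, and the corollaries in Section \ref{sec:cors}.

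We consider random vectors $\vX\in\R^n$ with
\begin{equation}\label{equ:coord}
\|X_j\|_{L_q}\leq q^\nu\qquad(j\in[n],\ 1\leq q\leq p),
\end{equation}
and truncation levels $L$ with
\begin{equation}\label{equ:L}
L\geq\max\Big\{\sqrt{m\log(e+n/m)},\ \ 2\Lambda,\ \ 2p^\nu(2n)^{1/p}\Big\},\qquad\text{where }\Lambda:=\log(2n).
\end{equation}

\subsection{Preservability by Truncating the Rows}\label{sec:pres}

The estimate we need is the following.

\begin{theorem}\label{thm:deficit}
If $\vX$ satisfies \eqref{equ:coord}, $L$ satisfies \eqref{equ:L}, and $\|\vX\|_\infty\leq L$ almost surely, then $\Delta_m(\vX)\leq C_1L/m$, where $C_1$ depends only on $\nu$ and $p_0$.
\end{theorem}

Granting it for now, we prove a form of Theorem \ref{thm:S} in which the moments above the second are needed only for the coordinates.

\begin{theorem}\label{thm:inf}
Let $\vX$ satisfy \eqref{equ:coord} and let $k,V\geq1$. Let $U\subset\R^n$ be a nonempty set on which $\|\vx\|_1\leq\sqrt k$, $P|f_\vx|=1$, and $Pf_\vx^2\leq V$. If
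\begin{equation}\label{equ:mV}
m\geq C\big(k\log(e+n/k)+p^\nu\sqrt k\,(Vn)^{1/p}\big),
\end{equation}
then $\inf_UP_m|f_\vx|\geq1/128$ with probability at least $1-\exp(-2^{-17}m/V)$.
\end{theorem}

\begin{proof}
Set $L=m/(4C_1\sqrt k)$. If the constant in \eqref{equ:mV} is large enough, then $m\geq k$ and
\[
L^2\geq m\log(e+n/k),\qquad L\geq6\sqrt k\log(e+n/k),\qquad L\geq2p^\nu(2Vn)^{1/p}.
\]
As $\Lambda\leq\log(2k)+\log(e+n/k)\leq3\sqrt k\log(e+n/k)$, these inequalities imply \eqref{equ:L}.

Let $\widetilde\vX=\vX\one_{\{\|\vX\|_\infty\leq L\}}$. By Markov's inequality and a union bound,
\[
\Pr(\|\vX\|_\infty>L)\leq n(p^\nu/L)^p\leq\frac1{4V}.
\]
The Cauchy--Schwarz inequality then gives $\E|\ip{\widetilde\vX}\vx|\geq1-\sqrt{V/(4V)}=1/2$ for $\vx\in U$. Moreover $|\ip{\vX_i}\vx|\geq|\ip{\widetilde\vX_i}\vx|$. By homogeneity and Theorem \ref{thm:deficit},
\[
16\,\E\inf_{\vx\in U}P_m|f_\vx|\geq\frac12-\sqrt k\,\Delta_m(\widetilde\vX)\geq\frac12-\frac{C_1L\sqrt k}{m}=\frac14 .
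\]
Lemma \ref{lem:conc} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
The vector $\vX=\vD^\top\vphi/(\sigma\sqrt\rho)$ satisfies \eqref{equ:coord}, and
\begin{equation}\label{equ:Plow}
P|f_\vx|\geq\frac{\|\vD\vx\|_2}{K\sqrt\rho},\qquad\|\ip\vX\vx\|_{L_q}\leq Kq^\nu P|f_\vx|\quad(1\leq q\leq p).
\end{equation}
Put $U=\{\vx/P|f_\vx|:\vx\in S\}$ and $k=K^2\rho R^2/\eta^2$. Then $k\geq1$ because $\eta\leq\sqrt\rho R$, and the vectors in $U$ have $\ell_1$ norm at most $\sqrt k$. By \eqref{equ:Plow} and \eqref{equ:holder}, we may take
\[
V=\min\big\{4^\nu K^2,\ (Kp^\nu)^{p'}\big\}.
\]
Now $V^{1/p}\leq(Kp^\nu)^{1/(p-1)}\leq2^\nu K^{1/(p-1)}$, so $m\geq Cm_p(k)$ implies \eqref{equ:mV}. With probability at least $1-\exp(-cm/K^2)$ we therefore have $P_m|f_\vx|\geq P|f_\vx|/128$ on $S$. Multiplying by $\sigma\sqrt\rho$ and using \eqref{equ:Plow} gives the $\ell_1$ bound, and the $\ell_2$ bound follows by Cauchy--Schwarz.
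\end{proof}

\begin{remark}\label{rem:width}
For subgaussian $\vphi$, \cite[Theorem 3.1]{CCL20} treats a general set $S$ with $\|\vD\vx\|_2\geq\eta$ on $S$, using $C(\sigma/\alpha)^6w(\vD S)^2/\eta^2$ measurements, where $w$ is the Gaussian width. For bounded symmetric $S$, a routine argument lowers this exponent to $2$. The set $U=\{\vz/\E|\ip\vphi\vz|:\vz\in\vD S\}$ lies in $(\alpha\eta)^{-1}\conv(\vD S)$. By the majorizing measure bound \cite[Lemma 2.6]{CCL20}, the right side of \eqref{equ:contr} with $\vX=\vphi$ is at most $C\sigma w(\vD S)/(\alpha\eta\sqrt m)$. Once this is at most $1/2$, Lemma \ref{lem:conc} applies with $V=8\sigma^2/\alpha^2$.
\end{remark}

\subsection{Estimating the Sampling Deficit}\label{sec:deficit}

Theorem \ref{thm:deficit} has two ingredients. The first is a maximal inequality in the spirit of Fuk and Nagaev \cite{FN71}. Bernstein's inequality would give $L\Lambda$ in place of its first term, and the $p$-th moment removes the factor $\Lambda$.

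\begin{lemma}\label{lem:max}
Let $\vW\in\R^n$ satisfy \eqref{equ:coord}, $\|\vW\|_\infty\leq L$, and $\max_j\E W_j^2\leq v$, where $L$ satisfies \eqref{equ:L}. Then
\[
\E\Big\|\sum_{i=1}^m\e_i\vW_i\Big\|_\infty\leq C\Big(L+\frac{mv\Lambda}{L}+\frac{m\Lambda^3}{L^3}\Big).
\]
\end{lemma}

\begin{proof}
Put $\lambda=p^\nu$ and $u=(1-2/p_0)\Lambda/L\leq\Lambda/(3L)$. Since $(2n)^{1/p}\geq\Lambda/p$, condition \eqref{equ:L} gives $L\geq2\Lambda\max\{1,p^{\nu-1}\}$. Hence $euq^{\nu-1}\leq1/2$ for $1\leq q\leq p$.

Expand $\E\cosh(uW_j)-1$ as the sum of $u^q\E W_j^q/q!$ over even $q\geq2$. The term $q=2$ is at most $u^2v/2$. For $4\leq q\leq p$, the bound $q!\geq(q/e)^q$ gives
\[
\frac{u^q\E W_j^q}{q!}\leq(euq^{\nu-1})^q\leq(eu)^4q^{4\nu}2^{4-q},
\]
and these terms sum to at most $Cu^4$. For $q>p$ we have $\E W_j^q\leq\lambda^pL^{q-p}$, so the remaining terms sum to at most $(\lambda/L)^pe^{uL}$. Using $L^2\geq m$, then $L\geq2\lambda(2n)^{1/p}$ and $p\geq p_0$, we find
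\[
m(\lambda/L)^pe^{uL}\leq\lambda^2(\lambda/L)^{p-2}(2n)^{1-2/p_0}\leq p^{2\nu}2^{2-p}(2n)^{2/p-2/p_0}\leq C .
\]
By Jensen's inequality and independence,
\[
\E\Big\|\sum_{i=1}^m\e_i\vW_i\Big\|_\infty\leq\frac1u\log\Big(2\sum_{j=1}^n\big(\E\cosh(uW_j)\big)^m\Big)\leq\frac{\Lambda+mu^2v/2+Cmu^4+C}{u}.
\]
Substituting the value of $u$ proves the lemma.
\end{proof}

When $m\leq\sqrt n$, this lemma and \eqref{equ:contr} will suffice. For larger $m$ we must obtain $\log(e+n/m)$ rather than $\log n$, and this is the role of the second ingredient.

\begin{theorem}\label{thm:level}
Let $\vY\in\R^n$ be any random vector with coordinates in $L_{p_0}$, and put
\[
M:=\max_j\E|Y_j|^{p_0}+\max_j\frac1m\sum_{i=1}^m|Y_{ij}|^{p_0}.
\]
Then
\[
\Delta_m(\vY)\leq C(1+\E M)\sqrt{\frac{\log(e+n/m)}{m}} .
\]
\end{theorem}

\begin{proof}
In this proof $P$ and $P_m$ refer to $\vY$. For integers $\ell\geq0$ define
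\[
\tau=\sqrt{\frac{\log(e+n/m)}m},\qquad\kappa=\frac{p_0-2}{p_0+2},\qquad\theta_\ell=2^\ell\tau,\qquad t_\ell=\tau^{-2}2^{-(1+\kappa)\ell}.
\]
The level set at height $\theta_\ell$ will be approximated using about $t_\ell$ coordinates. The exponent $\kappa$ is chosen so that
\begin{equation}\label{equ:balance}
\theta_\ell^{1-p_0}t_\ell^{-p_0/2}=2^{-\kappa\ell}\tau\qquad\text{and}\qquad\theta_\ell t_\ell\tau^2=2^{-\kappa\ell}\tau .
\end{equation}
We claim that there are random variables $Z_\ell\geq0$, not depending on $\vx$, such that
\begin{align}
P(|f_\vx|>4\theta_\ell)&\leq2P_m(|f_\vx|>\theta_\ell)+Z_\ell\qquad\text{whenever }\|\vx\|_1\leq1,\label{equ:claim1}\\
\theta_\ell\,\E Z_\ell&\leq C(1+\ell+\E M)\,2^{-\kappa\ell}\tau.\label{equ:claim2}
\end{align}

If $t_\ell<1$, take $Z_\ell=M\theta_\ell^{-p_0}$. Convexity gives $P|f_\vx|^{p_0}\leq M$, so \eqref{equ:claim1} is Markov's inequality. The first identity in \eqref{equ:balance} gives \eqref{equ:claim2}.

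Suppose now that $t_\ell\geq1$, and write $\theta=\theta_\ell$ and $r=\lceil t_\ell\rceil\leq2t_\ell$. Let $\mathcal N$ be the set of averages of $r$ elements of $\{\vzero,\pm\ve_1,\dots,\pm\ve_n\}$, with repetitions allowed. Since $n/t_\ell\leq4^\ell n\tau^2\leq4^\ell(e+n/m)^2$,
\begin{equation}\label{equ:card}
\log|\mathcal N|\leq\log\binom{2n+r}{r}\leq2t_\ell\log\Big(e+\frac{2en}{t_\ell}\Big)\leq C(1+\ell)\,t_\ell\,m\tau^2 .
\end{equation}
For $\vw\in\mathcal N$ let $A_\vw=\{|f_\vw|>2\theta\}$, and set
\[
Q:=\max_{\vw\in\mathcal N}\big(P(A_\vw)-2P_m(A_\vw)\big).
\]
We have $Q\geq0$ because $\vzero\in\mathcal N$. A set $A$ with $P(A)=a$ satisfies
\[
\E\exp\Big(\frac m2\big(P(A)-2P_m(A)\big)\Big)=e^{ma/2}\big(1-(1-e^{-1})a\big)^m\leq1 .
\]
Summing over $\vw$ and applying Jensen's inequality gives $\E Q\leq\frac2m\log|\mathcal N|$. By \eqref{equ:card} and \eqref{equ:balance},
\begin{equation}\label{equ:Q}
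\theta\,\E Q\leq C(1+\ell)2^{-\kappa\ell}\tau .
\end{equation}

Next fix the sample and a vector $\vx$ with $\|\vx\|_1\leq1$. Consider a random vector that equals $\sgn(x_j)\ve_j$ with probability $|x_j|$ and is zero otherwise. The average $\vw$ of $r$ independent copies of it lies in $\mathcal N$ and has mean $\vx$. For every $\vy\in\R^n$, \eqref{equ:MZ} gives
\[
\E_\vw|\ip\vy{\vx-\vw}|^{p_0}\leq64\,r^{-p_0/2}\sum_{j=1}^n|x_j||y_j|^{p_0}.
\]
Integrate in $\vy$ against the measure $P+P_m$. It follows that some $\vw\in\mathcal N$ satisfies
\[
(P+P_m)|f_\vx-f_\vw|^{p_0}\leq64Mt_\ell^{-p_0/2}.
\]
For this $\vw$, the set $F=\{|f_\vx-f_\vw|>\theta\}$ has $(P+P_m)(F)\leq64M\theta^{-p_0}t_\ell^{-p_0/2}$. We also have the inclusions $\{|f_\vx|>4\theta\}\subset A_\vw\cup F$ and $A_\vw\subset\{|f_\vx|>\theta\}\cup F$. Therefore
\begin{align*}
P(|f_\vx|>4\theta)&\leq2P_m(A_\vw)+Q+P(F)\\
&\leq2P_m(|f_\vx|>\theta)+Q+2(P+P_m)(F).
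\end{align*}
This is \eqref{equ:claim1} with $Z_\ell=Q+128M\theta^{-p_0}t_\ell^{-p_0/2}$, and \eqref{equ:claim2} follows from \eqref{equ:Q} and \eqref{equ:balance}.

It remains to sum over the levels. Every $y\geq0$ satisfies
\[
y\leq4\tau+4\sum_{\ell\geq0}\theta_\ell\one_{\{y>4\theta_\ell\}}\qquad\text{and}\qquad\sum_{\ell\geq0}\theta_\ell\one_{\{y>\theta_\ell\}}\leq2y .
\]
Together with \eqref{equ:claim1}, these give $P|f_\vx|-16P_m|f_\vx|\leq4\tau+4\sum_\ell\theta_\ell Z_\ell$ whenever $\|\vx\|_1\leq1$. Take the supremum over $\vx$ and then the expectation, and use \eqref{equ:claim2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deficit}]
Assume first that $m\leq\sqrt n$. Then $\log(e+n/m)\geq\Lambda/3$, so $m\Lambda^3/L^3\leq m\Lambda/L\leq3L$ by \eqref{equ:L}. From \eqref{equ:contr} and Lemma \ref{lem:max} with $v=4^\nu$, we get
\[
\Delta_m(\vX)\leq\frac2m\,\E\Big\|\sum_{i=1}^m\e_i\vX_i\Big\|_\infty\leq\frac{CL}{m}.
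\]

Now assume $m>\sqrt n$, so that $\Lambda\leq\log(2m^2)$. Let $b=m^{1/(2p_0-2)}$ and split $\vX=\vY+\vW$, where $Y_j=X_j\one_{\{|X_j|\leq b\}}$. The triangle inequality gives
\begin{equation}\label{equ:split}
\Delta_m(\vX)\leq\Delta_m(\vY)+\max_j\E|W_j|+\frac{16}m\,\E\max_j\sum_{i=1}^m|W_{ij}| .
\end{equation}
Put $\mu=3^{3\nu}$, so that $\E|X_j|^{p_0}\leq\mu$ for all $j$.

We start with $\vY$. The variables $|Y_{ij}/b|^{p_0}$ lie in $[0,1]$, where $e^y\leq1+2y$. Hence
\[
\E\max_j\frac1m\sum_{i=1}^m|Y_{ij}|^{p_0}\leq\frac{b^{p_0}}m\log\sum_{j=1}^n\E\exp\Big(\sum_{i=1}^m|Y_{ij}/b|^{p_0}\Big)\leq\frac{b^{p_0}\Lambda}{m}+2\mu\leq C,
\]
where the last step uses $p_0/(2p_0-2)<1$. Theorem \ref{thm:level} and \eqref{equ:L} now give $\Delta_m(\vY)\leq CL/m$.

For $\vW$ we have
\[
\E|W_j|\leq\mu b^{1-p_0}=\frac{\mu}{\sqrt m}\leq\frac{\mu L}{m}\qquad\text{and}\qquad\E W_j^2\leq v:=\mu b^{2-p_0}.
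\]
Since $b^{2-p_0}$ is a negative power of $m$, we have $v\Lambda\leq C$. As $L\geq\sqrt m$, it follows that $mv\Lambda/L\leq CL$ and $m\Lambda^3/L^3\leq\Lambda^3/\sqrt m\leq CL$. Symmetrization and Lemma \ref{lem:max}, applied to the vector $(|W_j|)_{j\in[n]}$, yield
\[
\E\max_j\sum_{i=1}^m|W_{ij}|\leq m\max_j\E|W_j|+2\,\E\max_j\Big|\sum_{i=1}^m\e_i|W_{ij}|\Big|\leq CL .
\]
Thus each term on the right of \eqref{equ:split} is at most $CL/m$.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor:sg} and \ref{cor:threshold}}\label{sec:cors}

\begin{proof}[Proof of Corollary \ref{cor:sg}]
By Example \ref{ex:sg}, Theorem \ref{thm:main} applies for every $p\geq3$ with $\nu=1/2$, $K=2\sigma/\alpha$, and effective sparsity $k'=4k\geq K^2\geq1$. Choose $p=3+\log(nk')$. Then $K^{1/(p-1)}n^{1/p}\leq e^2$ and
\[
\sqrt p\leq p\leq3+2\log k'+\log(e+n/k')\leq8\sqrt{k'}\log(e+n/k').
\]
Hence $m_p(k')\leq Ck\log(e+n/k)$.
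\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
For (i), we first check that $\sqrt{ps}\,n^{1/p}\leq Cs\log(en/s)$. If $s\geq n^{2/3}$, then $p=3$ and $n^{1/3}\leq\sqrt s$. Otherwise $\log(en/s)\geq\frac13\log n$, while $p\leq2\log n$ and $n^{1/p}\leq n^{1/p_*}=\sqrt{s\log n}$. The bound holds in both cases. For regular vectors, (i) is now Theorem \ref{thm:main} with $\vD=\vI$ and $\rho=\eta=\gamma=1$.

For independent coordinates, \eqref{equ:MZ} gives $\|\ip\vphi\vx\|_{L_3}\leq7K\|\vx\|_2$. Since $\|\ip\vphi\vx\|_{L_2}=\|\vx\|_2$, inequality \eqref{equ:holder} with exponent $3$ gives $\E|\ip\vphi\vx|\geq(7K)^{-3}\|\vx\|_2$. So Theorem \ref{thm:inf} applies to $\vX=\vphi/K$ and $U=\{\vx/P|f_\vx|:\vx\in S_1\}$, with $k=C(K)s$ and $V=C(K)$.

For (ii), put $B=s\log n$. From $p_*\geq3$ we get $B\leq n^{2/3}$. Thus for large $n$ we have $9s\leq n$, and also $p\leq p_*\leq\log n$. Theorem \ref{thm:lower}(ii), with $\rho=\eta=\gamma=1$ and $K=3$, gives failure for all $m\leq c\sqrt{ps}\,n^{1/p}$. The function $q\mapsto\sqrt q\,n^{1/q}$ decreases on $(0,2\log n]$, so evaluating it at $(1-\delta)p_*$ shows that
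\[
\sqrt{ps}\,n^{1/p}\geq\sqrt{\frac{2(1-\delta)}{\log B}}\;B^{1+\delta/2}.
\]
The claim follows because $s\log(en/s)\leq2B$ and $B\geq\log n\to\infty$.
\end{proof}

\section{Lower Estimates for Gaussian and Spiked Distributions}\label{sec:lower}

This section proves Theorem \ref{thm:lower}. Its dictionary plainly satisfies \eqref{equ:D}, and its assumptions give $9s\leq k\leq n$. Let $\one_s\in\R^s$ be the vector of ones. In both parts we find $\vv\in\R^{n-s}$ with
\begin{equation}\label{equ:goal}
\vPhi\vD\begin{pmatrix}\one_s\\ \vv\end{pmatrix}=\vzero\qquad\text{and}\qquad\|\vv\|_1\leq\frac s\gamma .
\end{equation}
After normalization, this kernel vector lies in $S_\gamma$. The Gaussian example quantifies the observation in \cite{CKW24} that rescaling columns can destroy the NSP. It relies on the quotient property of Gaussian matrices, which goes back to Gluskin \cite{G88}.

\begin{lemma}[{\cite[Chapter 11]{FR13}}]\label{lem:quot}
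There are absolute constants $C_0,c_0>0$ with the following property. Let $\vG\in\R^{m\times N}$ have independent standard Gaussian entries, where $N\geq2m$. With probability at least $1-e^{-c_0m}$, every $\vy\in\R^m$ can be written as $\vy=\vG\vv$ with $\|\vv\|_1\leq C_0\|\vy\|_2/\sqrt{\log(eN/m)}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Let $\vphi$ have independent centered Gaussian coordinates, the first $s$ with standard deviation $\frac32\alpha$ and the others with standard deviation $\sigma$. Since $\frac32\sqrt{2/\pi}>1$ and $\frac32\alpha\leq\sigma$, this vector is subgaussian with parameters $(\alpha,\sigma)$. It is also $(p,\nu)$-regular with the same parameters, for all $p$ and $\nu$. We have $\vPhi\vD=[\frac32\alpha\eta\,\vG_1,\ \sigma\sqrt\rho\,\vG_2]$, where $\vG_1$ and $\vG_2$ are standard Gaussian matrices with $s$ and $N=n-s$ columns.

Let $u=n/k\geq1$ and suppose that $m\leq\delta k\log(e+u)$, where $\delta\leq1/8$ is a small absolute constant. Adding rows only shrinks the kernel. After multiplying $m$ by $\lceil2/c_0\rceil$ and decreasing $c$ accordingly, we may therefore assume $e^{-c_0m}\leq1/4$. From $\log(e+u)\leq2\log(2\sqrt u)\leq2\sqrt u$ we get $m\leq n/(4\sqrt u)$, and so $N/m\geq2\sqrt u$. Thus $N\geq2m$ and $\log(eN/m)\geq\frac12\log(e+u)$.

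By Markov's inequality, $\|\vG_1\one_s\|_2\leq2\sqrt{sm}$ with probability at least $3/4$. Hence, with probability at least $1/2$, Lemma \ref{lem:quot} provides a solution of the equation in \eqref{equ:goal} with
\[
\|\vv\|_1\leq\frac{3C_0\alpha\eta}{\sigma\sqrt\rho}\sqrt{\frac{sm}{\log(eN/m)}}=3C_0\,\frac s\gamma\sqrt{\frac{m}{k\log(eN/m)}}\leq3C_0\sqrt{2\delta}\,\frac s\gamma .
\]
This is at most $s/\gamma$ when $\delta$ is small.
\end{proof}

For the second term of \eqref{equ:mp} we modify the spiked matrices of \cite{LM17} in two ways. Each nonzero row receives a fixed number of spikes, which avoids the loss of $(\log n)^{1/p}$ in \eqref{equ:LM}. Also, rows are switched off at random, which produces the dependence on $K$.

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
Let $t=\lceil2/(p_0-2)\rceil$. For $2\leq q\leq p\leq\log n$ we have $n^{1/q-1/p}\geq e^{p/q-1}\geq c(p/q)^\nu$. We can therefore fix $c_1>0$, depending only on $\nu$ and $p_0$, so that $H:=c_1p^\nu n^{1/p}$ satisfies
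\begin{equation}\label{equ:H}
H\leq n^{1/p_0}\qquad\text{and}\qquad t\sqrt{2t}\,H\leq(q/2)^\nu n^{1/q}\quad(2\leq q\leq p).
\end{equation}
Put $k_0=k/K^2=\rho s/(\eta\gamma)^2$ and $\beta=(3/K)^{p'}\leq1$. The second term of $m_p(k)$ equals
\[
m^{(2)}:=\frac{K^{p'}\sqrt{k_0}\,H}{c_1}\leq\frac{9\sqrt{k_0}\,H}{c_1\beta}.
\]
If $H<\sqrt{k_0}$, then $m^{(2)}\leq k/c_1$. If $n<3t$, then $m^{(2)}\leq C$, because $K^2\leq k\leq n$. In either case the vector from part (i) proves (ii). We assume from now on that $\sqrt{k_0}\leq H$ and $n\geq3t$. It suffices to construct a vector for which \eqref{equ:goal} is solvable with probability at least $1/2$ whenever
\begin{equation}\label{equ:msmall}
m\leq\delta\sqrt{k_0}\,H/\beta,
\end{equation}
where $\delta>0$ depends only on $t$. One then uses this vector or the one from (i), according to which term of $m_p(k)$ is larger. We fix $\delta$ so that $(8\delta)^{t+1}(2t)^t\leq1/8$ and $16\sqrt{8\delta}\leq1/2$.

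\emph{The distribution.} Choose disjoint sets $I_1,\dots,I_t\subset[n]\setminus[s]$, each of size $N=\lfloor(n-s)/t\rfloor\geq n/(2t)$. Let $J_l$ be uniform on $I_l$, let $\vg$ be a standard Gaussian vector in $\R^n$, let $\zeta$ be a uniform sign, and let $\xi\in\{0,1\}$ have mean $\beta$, all independent. Define the symmetric vector
\[
\vphi=a\xi\Big(\vg+H\zeta\sum_{l=1}^t\ve_{J_l}\Big),\qquad a=\frac{3\alpha}{2\beta}.
\]
Let $\vz$ be a unit vector. Jensen's inequality in $\zeta$ gives $\E|\ip\vphi\vz|\geq a\beta\sqrt{2/\pi}\geq\alpha$. For $1\leq q\leq p$ we have $\|a\xi\|_{L_q}\leq a\beta^{1/p}=\sigma/2$ and $\|\ip\vg\vz\|_{L_q}\leq q^\nu$. For $q\geq2$,
\[
\|z_{J_l}\|_{L_q}\leq N^{-1/q}\leq\sqrt{2t}\,n^{-1/q}.
\]
By \eqref{equ:H}, the $L_q$ norm of $H\sum_lz_{J_l}$ is thus at most $(q/2)^\nu$ for $2\leq q\leq p$, and hence at most $1$ for $q\leq2$. It follows that $\vphi$ is $(p,\nu)$-regular with parameters $(\alpha,\sigma)$.

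\emph{The kernel vector.} Call a row active if its copy of $\xi$ equals one, and let $r$ be the number of active rows. By \eqref{equ:msmall} and Markov's inequality, with probability at least $7/8$,
\begin{equation}\label{equ:r}
r\leq8\delta\sqrt{k_0}\,H\leq8\delta H^2\leq8\delta n^{2/p_0}.
\end{equation}
Condition on a set of active rows for which this holds. If $r=0$, take $\vv=\vzero$, so assume $r\geq1$.

Call a spike of an active row private if no other active row has a spike in the same column. The $t$ blocks are independent, so the probability that some active row has no private spike is at most
\[
r(r/N)^t\leq(8\delta)^{t+1}(2t)^t\,n^{2(t+1)/p_0-t}\leq\frac18,
\]
because $t(p_0-2)\geq2$. Condition further on the spikes and their signs, outside this event, and select one private column for each active row. On the active rows, the selected columns of $\vPhi\vD$ form the $r\times r$ matrix $a\sqrt\rho\,(\vG+H\vSigma)$, where $\vSigma$ is diagonal with entries $\pm1$ and $\vG$ is standard Gaussian. The first $s$ columns form $a\eta\vG_1$, with $\vG_1\in\R^{r\times s}$ standard Gaussian.

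The operator norm satisfies $\E\|\vG\|_2\leq2\sqrt r$ \cite[Chapter 9]{FR13}. By Markov's inequality and \eqref{equ:r}, with probability at least $3/4$ we have both
\[
\|\vG\|_2\leq16\sqrt r\leq H/2\qquad\text{and}\qquad\|\vG_1\one_s\|_2\leq\sqrt{8sr}.
\]
Then $\|(\vG+H\vSigma)^{-1}\|_2\leq2/H$. Let $\vv$ equal $-(\eta/\sqrt\rho)(\vG+H\vSigma)^{-1}\vG_1\one_s$ on the selected columns and zero elsewhere. The inactive rows vanish, so the equation in \eqref{equ:goal} holds. Finally, by \eqref{equ:r},
\[
\|\vv\|_1\leq\sqrt r\,\|\vv\|_2\leq\frac{6\eta\sqrt s\,r}{\sqrt\rho\,H}\leq48\delta\,\eta\sqrt{\frac{sk_0}{\rho}}=48\delta\,\frac s\gamma\leq\frac s\gamma .
\]
The excluded events have total probability at most $\frac18+\frac18+\frac14=\frac12$.
\end{proof}

\section{Conclusions and Discussions}\label{sec:end}

The number of random measurements needed to preserve the stable NSP is the sum of two terms. The first, $k\log(e+n/k)$, is already forced by Gaussian rows and answers (Q1). The second is forced by isolated large entries and answers (Q2). The dictionary enters both through the effective sparsity $k$, and the dimension $d$ plays no role.

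Optimality here is in the worst case over dictionaries and distributions with given parameters, in the range $K\geq3$ and $k\leq n$. A particular dictionary may need fewer measurements. We have not optimized the numerical constants, and they deteriorate as $p$ decreases to $2$, where the sum over levels in Theorem \ref{thm:level} no longer converges. The sharp rate for $p\leq2$ is not determined by our argument.

\end{document}
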